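\documentclass[11pt]{article}
\usepackage{mathtools,amsthm,amssymb,bm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\W}{W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HJ}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{A Short Proof of the Stability of Many-Marginal Schr\"odinger Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao, Kim and Schiebinger bounded the Kullback--Leibler divergence between two multi-marginal Schr\"odinger bridges on the torus by an explicit functional of their marginals, up to a remainder proportional to the mesh of the time grid. We give a short proof of their theorem under the same hypotheses. A Strang splitting gives, in closed form, a pair of functions that solves the Schr\"odinger system on an interval of length $\eps$ up to an error $O(\eps^3)$. An elementary $L^1$ estimate then places the true potentials within $O(\eps^2)$ of this pair, which is the accuracy the theorem needs. The proof uses neither an expansion of the entropic transport cost nor strong concavity of the dual functional.
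\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

A multi-marginal Schr\"odinger bridge is the law on path space that has prescribed marginals at finitely many times and, subject to this, has the least Kullback--Leibler (KL) divergence from Brownian motion. In trajectory inference \cite{LZKS} the marginals are snapshots of a population and are known only approximately. One therefore wants to control the effect of perturbing them, in a way that does not deteriorate when more snapshots are taken. Yao, Kim and Schiebinger \cite{YKS} obtained such an estimate. This paper gives a simpler proof of it. The precise statement is Theorem~\ref{thm:main}.

\paragraph{Main Theorem (informal)}
Sample a smooth curve of positive densities at $m+1$ equally spaced times to get $\bm\mu^m$. Let $\bm\nu^m$ be a second sequence of densities, bounded above and below and of bounded discrete kinetic energy. Then the corresponding bridges satisfy
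\[
\KL(R^{\bm\nu^m}\,\|\,R^{\bm\mu^m})\le
\binom{\text{KL divergence of the}}{\text{terminal marginals}}
+\binom{\text{squared difference of drifts computed}}{\text{from the geodesic interpolations}}
+O\Big(\frac1m\Big).
\]

\paragraph{Comparison to prior work}
We keep the outline of \cite{YKS}. The Markov property reduces the problem to one interval of length $\eps$. The main difficulty is then to determine the Schr\"odinger potentials of the smooth curve up to $O(\eps^2)$, in the scaling \eqref{eq:plan} below, and this is done by constructing approximate potentials and proving a stability estimate.

In \cite{YKS} the approximate potentials come from a recursive system of elliptic equations, carried to sixth order. A Fredholm equation turns them into an exact coupling, which yields an expansion of the entropic cost. This is converted into information on the potentials by a strong concavity estimate, whose proof uses the Pr\'ekopa--Leindler inequality and Boman chains. We replace all of this by two observations.
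\begin{enumerate}
\item The explicit, time-symmetric pair \eqref{eq:ansatz} already has marginal error $O(\eps^3)$. The proof is the midpoint rule.
\item A small marginal error $\delta$ moves the potentials by $O(\delta/\eps)$ in $L^1$. The proof uses the triangle inequality and Jensen's inequality.
\end{enumerate}
The longer argument of \cite{YKS} also gives $L^2$ expansions of every order. They are not needed for the main theorem, and we do not reprove them.

\paragraph{Organization of the paper}
The rest of this section recalls standard facts, states the results and discusses the literature. Sections~\ref{sec:approx} and~\ref{sec:stab} prove the two observations, and Section~\ref{sec:proof} deduces the main results. Appendix~\ref{app} justifies two remarks comparing our formulation with that of \cite{YKS}.

\subsection{Preliminaries}
We work on $\T=\mathbb R^d/2\pi\mathbb Z^d$ and identify absolutely continuous measures with their Lebesgue densities. The heat kernel and heat semigroup of $\frac12\Delta$ are
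\[
\K_t(x)=(2\pi t)^{-d/2}\sum_{k\in\mathbb Z^d}e^{-|x-2\pi k|^2/2t},\qquad P_tu=\K_t*u .
\]
In this subsection $\sigma_0$ and $\sigma_\eps$ are probability densities, bounded above and away from zero.

\subsubsection{Optimal transport}
As in \cite{YKS}, $\W_2^2$ is the optimal transport cost for $\frac12\operatorname{dist}(x,y)^2$. We use two classical facts.
\begin{itemize}
\item[(T1)] The optimal map from $\sigma_0$ to $\sigma_\eps$ is the a.e.\ unique transport map of the form $x+\nabla\varphi(x)$ with $\varphi$ periodic and $\frac12|x|^2+\varphi$ convex, and $\W_2^2(\sigma_0,\sigma_\eps)=\frac12\int|\nabla\varphi|^2\,\dd\sigma_0$. If both densities are smooth, then $\varphi\in C^2$ and
\[
\sigma_0(x)=\sigma_\eps(x+\nabla\varphi(x))\det(I+\nabla^2\varphi(x)).
\]
See \cite{Cor}, which builds on \cite{Caf}. We need no bound on the $C^2$ norm of $\varphi$.
\item[(T2)] The geodesic $\sigma_t=(\mathrm{Id}+\frac t\eps\nabla\varphi)_\#\sigma_0$, $0\le t\le\eps$, is a weakly continuous distributional solution of $\partial_t\sigma_t+\nabla\cdot(\sigma_tv_t)=0$. Its velocity satisfies $v_0=\nabla\varphi/\eps$ and $\|v_t\|_{L^2(\sigma_t)}=\sqrt2\,\W_2(\sigma_0,\sigma_\eps)/\eps$; see \cite{San}. Moreover $\|\sigma_t\|_\infty\le\max\{\|\sigma_0\|_\infty,\|\sigma_\eps\|_\infty\}$. This is the limit $p\to\infty$ of the displacement convexity of $\int\sigma^p$ \cite{CMS}.
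\end{itemize}

\subsubsection{Entropic optimal transport}
There are bounded measurable functions $f,g$, unique up to $(f+c,g-c)$ with $c\in\mathbb R$, such that
\begin{equation}\label{eq:plan}
\pi(x,y)=e^{f(x)+g(y)}\K_\eps(x-y)
\end{equation}
has marginals $\sigma_0$ and $\sigma_\eps$ \cite{Leo,Nutz}. Equivalently, they solve the Schr\"odinger system
\begin{equation}\label{eq:system}
e^fP_\eps e^g=\sigma_0,\qquad e^gP_\eps e^f=\sigma_\eps .
\end{equation}
We call $\pi$ the entropic plan and $(f,g)$ the Schr\"odinger potentials. The potentials of \cite{YKS} are $\eps(f-\log\sigma_0)$ and $\eps(g-\log\sigma_\eps)$.

\subsubsection{Multi-marginal Schr\"odinger bridges}
Fix $0=t_0<\dots<t_m=1$, and put $\eps_j=t_j-t_{j-1}$ and $\eps_{\max}=\max_j\eps_j$. Let $W$ be the law of stationary Brownian motion on $\T$. Given densities $\bm\mu^m=(\rho^\mu_{t_0},\dots,\rho^\mu_{t_m})$ bounded above and away from zero, the bridge $R^{\bm\mu^m}$ minimizes $\KL(\,\cdot\,\|\,W)$ among path measures with these marginals. Its structure is well known (see, e.g., \cite{LZKS}). If $\pi_j^\mu$ is the entropic plan of $(\rho^\mu_{t_{j-1}},\rho^\mu_{t_j})$ with parameter $\eps_j$, then the positions at the grid times have density
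\[
\rho_1^\mu(x_m)\prod_{j=1}^m\frac{\pi_j^\mu(x_{j-1},x_j)}{\rho^\mu_{t_j}(x_j)},
\]
and they are joined by Brownian bridges. Taking the logarithm of the ratio of two such densities gives
\begin{equation}\label{eq:chain}
\KL(R^{\bm\nu^m}\,\|\,R^{\bm\mu^m})=\KL(\rho_1^\nu\,\|\,\rho_1^\mu)+\sum_{j=1}^m\Big[\KL(\pi_j^\nu\,\|\,\pi_j^\mu)-\KL(\rho^\nu_{t_j}\,\|\,\rho^\mu_{t_j})\Big].
\end{equation}

\subsection{Main results}
Smoothness is required of only one of the two curves.

\begin{assumption}\label{ass}
The probability densities $(\rho_t^\mu)_{t\in[0,1]}$ satisfy $\partial_t\rho_t^\mu+\nabla\cdot(\rho_t^\mu\nabla\Phi_t^\mu)=0$, where $\rho^\mu,\Phi^\mu\in C^\infty([0,1]\times\T)$.
\end{assumption}

We normalize $\int\Phi_t^\mu\,\dd x=0$ and set
\[
M=\max_{2k+|\gamma|\le8}\Big(\|\partial_t^k\partial_x^\gamma\rho^\mu\|_\infty+\|\partial_t^k\partial_x^\gamma\Phi^\mu\|_\infty\Big).
\]
Let $\bar\rho^\mu_t$ and $\bar\rho^\nu_t$ be the piecewise geodesic interpolations of $\bm\mu^m$ and $\bm\nu^m$, with velocities $\nabla\bar\Phi^\mu_t$ and $\nabla\bar\Phi^\nu_t$. At $t_{j-1}$ we take the initial velocity of the $j$th segment. Define
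\[
\D_j=\frac12\int_{t_{j-1}}^{t_j}\!\int_{\T}\Big|\nabla\bar\Phi^\mu_{t_{j-1}}-\nabla\bar\Phi_t^\nu-\frac12\nabla\log\frac{\rho^\mu_{t_{j-1}}}{\bar\rho_t^\nu}\Big|^2\,\dd\bar\rho_t^\nu\,\dd t,
\qquad
\mathcal E=\sum_{j=1}^m\frac{\W_2^2(\rho^\nu_{t_{j-1}},\rho^\nu_{t_j})}{\eps_j}.
\]
As is usual for Fisher information, $\D_j=+\infty$ unless $\bar\rho_t^\nu$ has an integrable weak gradient for a.e.\ $t\in[t_{j-1},t_j]$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{YKS}}]\label{thm:main}
Let Assumption~\ref{ass} hold, and suppose that $L_\rho\le\rho_t^\mu,\rho_{t_j}^\nu\le L_\rho^{-1}$ for some $L_\rho\in(0,1)$ and all $t,j$. There is $C=C(d,L_\rho,M)$ such that, for every $m$ and every grid,
\begin{equation}\label{eq:main}
\KL(R^{\bm\nu^m}\,\|\,R^{\bm\mu^m})\le\KL(\rho_1^\nu\,\|\,\rho_1^\mu)+\sum_{j=1}^m\D_j+C\big(1+\sqrt{\mathcal E}\big)\,\eps_{\max}.
\end{equation}
\end{theorem}

\begin{rem}[The constant]\label{rem:const}
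For any $\alpha\in(0,1)$, the number $M$ is bounded in terms of $d$, $\alpha$, $L_\rho$ and $\max_{0\le k\le5}\sup_t\|\partial_t^k\rho_t^\mu\|_{C^{8,\alpha}}$; see Appendix~\ref{app:const}. The constant in \cite{YKS} may depend on $d,\alpha,L_\rho,\mathcal E$ and on norms of $\partial_t^k\rho_t^\mu$, $0\le k\le7$, at least as strong as $C^{12,\alpha}$. So \eqref{eq:main} introduces no new dependence.
\end{rem}

\begin{rem}[The grid]\label{rem:grid}
The remainder is written $O(1/m)$ in the statement of \cite[Theorem 1.1]{YKS}, and the proof there concludes with $O(\eps_{\max})$, as ours does. The two agree when $\eps_{\max}=O(1/m)$, in particular for equally spaced times. The statement has to be read in this way: Appendix~\ref{app:grid} shows that $O(1/m)$ is false for unrestricted grids.
\end{rem}

\paragraph{Asymptotics when $\eps\to0^+$.}
Put $\theta_t=\frac12\log\rho_t^\mu-\Phi_t^\mu$ and $\eta_t=\frac12\log\rho_t^\mu+\Phi_t^\mu$, and define
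\begin{equation}\label{eq:V}
V=-\partial_t\theta+\tfrac12\Delta\theta+\tfrac12|\nabla\theta|^2
=\partial_t\eta+\tfrac12\Delta\eta+\tfrac12|\nabla\eta|^2 .
\end{equation}
The two expressions differ by $\partial_t\log\rho^\mu+\Delta\Phi^\mu+\nabla\log\rho^\mu\cdot\nabla\Phi^\mu$, which vanishes by the continuity equation. On an interval $[s,s+\eps]\subset[0,1]$ our approximate potentials are
\begin{equation}\label{eq:ansatz}
\wt f=\theta_s-\frac\eps2V_s,\qquad \wt g=\eta_{s+\eps}-\frac\eps2V_{s+\eps}.
\end{equation}

\begin{theorem}[Asymptotics of Schr\"odinger potentials]\label{thm:pot}
Let $\rho^\mu$ be as in Theorem~\ref{thm:main}. For every $[s,s+\eps]\subset[0,1]$, the additive constant in the Schr\"odinger potentials $(f,g)$ of $(\rho^\mu_s,\rho^\mu_{s+\eps})$ can be chosen so that
\[
\|f-\wt f\|_{L^1}+\|g-\wt g\|_{L^1}\le C(d,L_\rho,M)\,\eps^2 .
\]
\end{theorem}

This takes the place of the case $K=3$ of \cite[Theorem 1.6]{YKS}.

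\subsection{Existing literature}

\paragraph{Stability of the Schr\"odinger bridge problem.}
The closest work is \cite{YKS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Besides its outline, we take from it the gradient bound in Lemma~\ref{lem:velocity}, and the idea of proving that bound with the flow of $\nabla\Phi^\mu$ as a competitor and $\Phi^\mu$ as a test function. Our version resembles the stability argument for optimal maps in \cite{Gig}. Section~\ref{sec:stab} is based on the symmetrized relative entropy, which was used for entropic plans in \cite{CCGT,AHMP}. Lemma~\ref{lem:poincare} is an elementary nonlocal Poincar\'e inequality of the kind studied in \cite{BBM,Pon}, where dilation arguments are standard.

\paragraph{Bounds on the entropic cost.}
Inequality \eqref{eq:p} is the easy half of the entropic Benamou--Brenier formula \cite{CGP,GLR}. In \cite{YKS} the corresponding bound is quoted from \cite{CT}. We include the usual proof, since the same computation is needed for the approximate potentials.

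\paragraph{Asymptotics of Schr\"odinger potentials.}
Identity \eqref{eq:V} says that $e^\theta$ and $e^\eta$ solve a forward and a backward heat equation with the same potential $V$. This structure is familiar from Euclidean quantum mechanics \cite{Zam}. The function $V$ appears as a Feynman--Kac weight in the comparisons of bridges with diffusions in \cite{AHMP} (stationary case) and \cite{YKS25} (time-dependent case). Formula \eqref{eq:ansatz} comes from replacing the propagator of $\frac12\Delta-V$ by its Strang splitting $e^{-\eps V_{s+\eps}/2}P_\eps e^{-\eps V_s/2}$ \cite{Str}. For equal marginals on the torus, the higher accuracy of the Sinkhorn-normalized Gaussian kernel as an approximation of a diffusion was studied in \cite{WR}. For fixed distinct marginals, a first-order expansion of the gradients of the potentials is proved in \cite{MP}.

\subsection{Other notation}
We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the uniform probability measure on $\T$. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $d,L_\rho,M$. When working on a single interval we translate it to $[0,\eps]$ and drop the superscript from $\rho^\mu$, $\Phi^\mu$ and $\bar\Phi^\mu$. Finally, we set
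\[
\HJ u=\partial_tu-\tfrac12\Delta u-\tfrac12|\nabla u|^2,\qquad\text{so that}\qquad(\partial_t-\tfrac12\Delta)e^u=e^u\,\HJ u .
\]

\section{Approximate Solution of the Schr\"odinger System}\label{sec:approx}

For $t\in[0,\eps]$ let
\[
q_t=\theta_t+\big(t-\tfrac\eps2\big)V_t .
\]
The derivatives $\partial_t^k\partial_x^\gamma q$ with $2k+|\gamma|\le6$ are bounded by $C$. By \eqref{eq:V} and \eqref{eq:ansatz},
\begin{equation}\label{eq:q}
q_0=\wt f,\qquad q_\eps=\log\rho_\eps-\wt g,\qquad(\HJ q)_{\eps/2}=(\HJ\theta+V)_{\eps/2}=0 .
\end{equation}

\begin{proposition}\label{prop:approx}
We have $\|e^{\wt g}P_\eps e^{\wt f}-\rho_\eps\|_\infty\le C\eps^3$ and $\|e^{\wt f}P_\eps e^{\wt g}-\rho_0\|_\infty\le C\eps^3$.
\end{proposition}

\begin{proof}
Let $F(t)=P_{\eps-t}e^{q_t}$, so that $F^{(k)}(t)=P_{\eps-t}(\partial_t-\frac12\Delta)^ke^{q_t}$. Then $\|F'''(t)\|_\infty\le C$, and $F'(\eps/2)=0$ by \eqref{eq:q}. The midpoint rule gives
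\[
\|\rho_\eps e^{-\wt g}-P_\eps e^{\wt f}\|_\infty=\|F(\eps)-F(0)-\eps F'(\eps/2)\|_\infty\le C\eps^3 .
\]
Multiplying by $e^{\wt g}\le C$ proves the first bound. For the second, replace $q_t$ by $\hat q_t=\eta_{\eps-t}+(t-\frac\eps2)V_{\eps-t}$. It satisfies $\hat q_0=\wt g$ and $\hat q_\eps=\log\rho_0-\wt f$, and $(\HJ\hat q)_{\eps/2}=0$ by the second expression in \eqref{eq:V}.
\end{proof}

\section{Quantitative Stability of the Schr\"odinger System}\label{sec:stab}

Let $0<\eps\le1$, let $X$ be uniform on $\T$, and let $Z\sim\mathcal N(0,\eps I_d)$ be independent of $X$. The pair $(X,X+Z)$ has density $(2\pi)^{-d}\K_\eps(x-y)$ on $\T\times\T$.

\begin{lemma}\label{lem:poincare}
There is a constant $A=A(d)$ such that, for all $a,b\in L^1(\T)$ with $\int b\,\dd x=0$,
\[
\|a\|_1+\|b\|_1\le A\eps^{-1/2}N,\qquad\text{where }N=\E|a(X)+b(X+Z)| .
\]
\end{lemma}

\begin{proof}
Let $\omega(z)=\|b(\cdot+z)-b\|_1$, and let $Z'$ be a copy of $Z$ independent of $(X,Z)$. Translation invariance and the triangle inequality give $\omega(nz)\le n\,\omega(z)$ for positive integers $n$, and also
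\[
\E\,\omega(Z-Z')=\E|b(X+Z)-b(X+Z')|\le2N .
\]
Take $n=\lceil\eps^{-1/2}\rceil\le2\eps^{-1/2}$. On $\T$ the variable $n(Z-Z')$ has density $\K_{2n^2\eps}\ge\min\K_2$, so its law dominates $c_d$ times the uniform law for some $c_d>0$. Since $b$ has mean zero,
\[
\|b\|_1\le\E\,\omega(X)\le c_d^{-1}\,\E\,\omega\big(n(Z-Z')\big)\le2c_d^{-1}nN .
\]
Finally, $\|a\|_1\le N+\|b\|_1$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $\pi$ and $\wt\pi$ be of the form \eqref{eq:plan}, with arbitrary bounded pairs $(f,g)$ and $(\wt f,\wt g)$; they need not have unit mass. Suppose that $e^{\wt f(x)+\wt g(y)}\ge\ell>0$ for all $x,y$, and that the corresponding marginal densities of $\pi$ and $\wt\pi$ differ by at most $\delta$ in $L^\infty$. If $\delta\le\ell\sqrt\eps/(2A)$, then for some $c\in\mathbb R$,
\[
\|f+c-\wt f\|_1+\|g-c-\wt g\|_1\le\frac{2A^2}{\ell}\,\frac\delta\eps .
\]
\end{proposition}

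\begin{proof}
Put $a=f+c-\wt f$ and $b=g-c-\wt g$, with $c$ chosen so that $\int b\,\dd x=0$. Then $\pi=e^{a(x)+b(y)}\wt\pi$. Let $h=a(X)+b(X+Z)$ and $N=\E|h|$. We have $h(e^h-1)\ge|h|(1-e^{-|h|})\ge h^2/(1+|h|)$, and $s\mapsto s^2/(1+s)$ is convex on $[0,\infty)$. Jensen's inequality, the two hypotheses and Lemma~\ref{lem:poincare} therefore give
\begin{align*}
\frac{\ell N^2}{1+N}\le\ell\,\E\big[h(e^h-1)\big]
&\le(2\pi)^{-d}\iint\big(a(x)+b(y)\big)\,(\pi-\wt\pi)(x,y)\,\dd x\,\dd y\\
&\le\delta\big(\|a\|_1+\|b\|_1\big)\le A\delta\eps^{-1/2}N .
\end{align*}
Hence $N/(1+N)\le A\delta/(\ell\sqrt\eps)\le\frac12$, and so $N\le2A\delta/(\ell\sqrt\eps)$. A second application of Lemma~\ref{lem:poincare} finishes the proof.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:pot}}
The functions in \eqref{eq:ansatz} are bounded by $C$. By Proposition~\ref{prop:approx}, there is $\eps_0=\eps_0(d,L_\rho,M)>0$ such that Proposition~\ref{prop:stab} applies with $\delta=C\eps^3$ whenever $\eps\le\eps_0$. It gives the bound $C\eps^2$.

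If $\eps_0<\eps\le1$, then $C^{-1}\le\K_\eps\le C$, so by \eqref{eq:system} the oscillation of $g$ is at most $C$. Normalize $\int g\,\dd x=0$. Then $|g|\le C$, and $|f|\le C$ by \eqref{eq:system} again. The claim follows because $1\le\eps^2/\eps_0^2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The quantity $\D_j$ contains the geodesic velocity $\nabla\bar\Phi_0$, whereas \eqref{eq:ansatz} is built from $\Phi$. The following lemma, proved at the end of this section, compares them.

\begin{lemma}\label{lem:velocity}
The function $w=\bar\Phi_0-\Phi_0$ is $C^2$ and satisfies $\|\nabla w\|_2+\|\Delta w\|_1\le C\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j$, translate $[t_{j-1},t_j]$ to $[0,\eps]$, and drop the index $j$. Write $\sigma_t=\bar\rho_t^\nu$ and $v_t=\nabla\bar\Phi_t^\nu$. We claim that
\begin{equation}\label{eq:onestep}
\KL(\pi^\nu\,\|\,\pi^\mu)-\KL(\sigma_\eps\,\|\,\rho_\eps)\le\D+C\eps^2+C\eps\W_2(\sigma_0,\sigma_\eps).
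\end{equation}
Inserting this in \eqref{eq:chain} proves \eqref{eq:main}, because $\sum_j\eps_j^2\le\eps_{\max}$ and, by Cauchy--Schwarz,
\[
\sum_j\eps_j\W_2(\rho^\nu_{t_{j-1}},\rho^\nu_{t_j})\le\Big(\sum_j\eps_j^3\Big)^{1/2}\sqrt{\mathcal E}\le\eps_{\max}\sqrt{\mathcal E}.
\]
To prove \eqref{eq:onestep}, put
\[
\beta_t=v_t-\tfrac12\nabla\log\sigma_t,\qquad\bar q=\tfrac12\log\rho_0-\bar\Phi_0,\qquad\text{so that}\qquad
\D=\frac12\int_0^\eps\!\!\int|\nabla\bar q+\beta_t|^2\,\dd\sigma_t\,\dd t .
\]
We may assume $\D<\infty$. Then $\beta\in L^2(\dd\sigma_t\,\dd t)$, and for a.e.\ $t$ integration by parts gives
\begin{equation}\label{eq:ibp}
\int\nabla u\cdot\beta_t\,\dd\sigma_t=\int\big(\nabla u\cdot v_t+\tfrac12\Delta u\big)\,\dd\sigma_t\qquad\text{for all }u\in C^2(\T).
\end{equation}

\medskip\noindent\underline{Step 1: insert the approximate potentials.}
Let $(f^\mu,g^\mu)$ and $(f^\nu,g^\nu)$ be the potentials of $\pi^\mu$ and $\pi^\nu$, the first pair normalized as in Theorem~\ref{thm:pot}. Let $p_t=\log P_te^{f^\nu}$, so that $p_0=f^\nu$ and, by \eqref{eq:system}, $p_\eps=\log\sigma_\eps-g^\nu$. Write $\Lambda(u)=\int u_\eps\,\dd\sigma_\eps-\int u_0\,\dd\sigma_0$. By \eqref{eq:plan} and \eqref{eq:q},
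\begin{align}
\KL(\pi^\nu\,\|\,\pi^\mu)-\KL(\sigma_\eps\,\|\,\rho_\eps)
&=\int(f^\nu-f^\mu)\,\dd\sigma_0+\int\Big(g^\nu-g^\mu-\log\frac{\sigma_\eps}{\rho_\eps}\Big)\dd\sigma_\eps\notag\\
&=\Lambda(q)-\Lambda(p)+\int(\wt f-f^\mu)\,\dd\sigma_0+\int(\wt g-g^\mu)\,\dd\sigma_\eps\notag\\
&\le\Lambda(q)-\Lambda(p)+C\eps^2.\label{eq:step1}
\end{align}
The last line uses Theorem~\ref{thm:pot} and $\sigma_0,\sigma_\eps\le L_\rho^{-1}$.

\medskip\noindent\underline{Step 2: complete the square.}
For $u$ smooth on $[0,\eps]\times\T$, the continuity equation and \eqref{eq:ibp} give
\begin{equation}\label{eq:square}
\Lambda(u)=\int_0^\eps\!\!\int(\partial_tu+\nabla u\cdot v_t)\,\dd\sigma_t\,\dd t
=\int_0^\eps\!\!\int\Big(\HJ u+\tfrac12|\nabla u+\beta_t|^2-\tfrac12|\beta_t|^2\Big)\dd\sigma_t\,\dd t .
\end{equation}
The function $p$ is smooth for $t>0$ and satisfies $\HJ p=0$. Apply \eqref{eq:square} to $p$ on $[\tau,\eps]$, discard the nonnegative square, and let $\tau\to0$. This gives
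\begin{equation}\label{eq:p}
-\Lambda(p)\le\frac12\int_0^\eps\!\!\int|\beta_t|^2\,\dd\sigma_t\,\dd t .
\end{equation}
The boundary term converges because $p_\tau\to p_0$ in $L^1$ and, by (T2), $\sigma_\tau\to\sigma_0$ weakly-$*$ in $L^\infty$. Next, $|\HJ q|\le C\eps$, since $\HJ q$ vanishes at $t=\eps/2$ and $|\partial_t\HJ q|\le C$. Adding \eqref{eq:square} for $u=q$ to \eqref{eq:p}, we get
\begin{equation}\label{eq:step2}
\Lambda(q)-\Lambda(p)\le\frac12\int_0^\eps\!\!\int|\nabla q_t+\beta_t|^2\,\dd\sigma_t\,\dd t+C\eps^2 .
\end{equation}

\medskip\noindent\underline{Step 3: replace $q_t$ by $\bar q$.}
Let $r_t=q_t-\bar q=(q_t-\theta_0)+w$. Since $\|q_t-\theta_0\|_{C^2}\le C\eps$, Lemma~\ref{lem:velocity} gives $\|\nabla r_t\|_2+\|\Delta r_t\|_1\le C\eps$. By (T2) we have $\sigma_t\le L_\rho^{-1}$. Convexity of the square and \eqref{eq:ibp} now give, for a.e.\ $t$,
\begin{align*}
\frac12\int\Big(|\nabla q_t+\beta_t|^2-|\nabla\bar q+\beta_t|^2\Big)\dd\sigma_t
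&\le\int\nabla r_t\cdot(\nabla q_t+\beta_t)\,\dd\sigma_t\\
&=\int\Big(\nabla r_t\cdot(\nabla q_t+v_t)+\tfrac12\Delta r_t\Big)\dd\sigma_t\\
&\le C\eps\big(1+\|v_t\|_{L^2(\sigma_t)}\big)\le C\eps+C\W_2(\sigma_0,\sigma_\eps).
\end{align*}
Integrating over $[0,\eps]$ and combining with \eqref{eq:step1} and \eqref{eq:step2} proves \eqref{eq:onestep}.
\end{proof}

The bound on $\nabla w$ alone, combined with Young's inequality as in \cite[Section 4.2]{YKS}, would leave a factor $1+C\eps$ in front of $\D$. The bound on $\Delta w$ removes this factor, and so keeps the Fisher information of $\bar\rho^\nu$ out of the remainder.

\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
By (T1), $\bar\Phi_0\in C^2$, and $\xi=\eps\nabla\bar\Phi_0$ is the optimal displacement from $\rho_0$ to $\rho_\eps$. Let $Y_t$ be the flow of $\nabla\Phi_t$, lifted to $\mathbb R^d$, and let $\zeta(x)=Y_\eps(x)-x=\eps\nabla\Phi_0(x)+O(\eps^2)$. Both $\mathrm{Id}+\xi$ and $\mathrm{Id}+\zeta$ push $\rho_0$ to $\rho_\eps$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\rho_0)$. Optimality gives $\|\xi\|\le\|\zeta\|\le C\eps$. On the segment from $x+\xi$ to $x+\zeta$ we have $\nabla\Phi_0=\nabla\Phi_0(x)+O(|\xi|+|\zeta|)$, so
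\[
0=\int\big[\Phi_0(x+\zeta)-\Phi_0(x+\xi)\big]\,\dd\rho_0=\langle\nabla\Phi_0,\zeta-\xi\rangle+O\big(\eps\|\zeta-\xi\|\big).
\]
Using $\|\xi\|\le\|\zeta\|$ again,
\[
\|\zeta-\xi\|^2\le2\langle\zeta,\zeta-\xi\rangle=2\eps\langle\nabla\Phi_0,\zeta-\xi\rangle+O\big(\eps^2\|\zeta-\xi\|\big)\le C\eps^2\|\zeta-\xi\| .
\]
Thus $\|\zeta-\xi\|\le C\eps^2$. Since $\eps\nabla w=\xi-\zeta+O(\eps^2)$ and $\rho_0\ge L_\rho$, we obtain $\|\nabla w\|_2\le C\eps$.

For the Laplacian we compare the Jacobians of the two maps. The matrix $I+\eps\nabla^2\bar\Phi_0$ is positive definite by (T1), and $\frac{\dd}{\dd t}\log\rho_t(Y_t)=-\Delta\Phi_t(Y_t)$ by the continuity equation. Hence
\begin{align*}
\log\rho_0(x)-\log\rho_\eps(x+\xi)&=\log\det(I+\eps\nabla^2\bar\Phi_0)\le\eps\Delta\bar\Phi_0,\\
\log\rho_0(x)-\log\rho_\eps(x+\zeta)&=\int_0^\eps\Delta\Phi_t(Y_t(x))\,\dd t=\eps\Delta\Phi_0+O(\eps^2).
\end{align*}
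Subtracting gives $\eps\Delta w\ge-C|\zeta-\xi|-C\eps^2$, so the negative part of $\Delta w$ has $L^1$ norm at most $C\eps$. The positive part has the same norm, because $\int\Delta w\,\dd x=0$.
\end{proof}

\appendix
\section{Proof of Remarks}\label{app}
Nothing in this appendix is used in the proof of \eqref{eq:main}.

\subsection{Proof of Remark~\ref{rem:const}}\label{app:const}
For smooth $u$ of mean zero on $\T$, the Schauder estimates \cite[Chapter 6]{GT} give
\[
\|u\|_{C^{8,\alpha}}\le C'\|\nabla\cdot(\rho_t\nabla u)\|_{C^{6,\alpha}},\qquad C'=C'(d,\alpha,L_\rho,\|\rho_t\|_{C^{7,\alpha}}).
\]
Here the usual term $\|u\|_\infty$ on the right has been reduced to $\|u\|_2$ by interpolation, and then removed by the energy estimate and Poincar\'e's inequality. Differentiating the continuity equation $k$ times in $t$ yields
\[
\nabla\cdot(\rho\nabla\partial_t^k\Phi)=-\partial_t^{k+1}\rho-\sum_{i<k}\binom ki\nabla\cdot\big(\partial_t^{k-i}\rho\,\nabla\partial_t^i\Phi\big).
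\]
Each $\partial_t^k\Phi_t$ has mean zero. Induction on $k=0,\dots,4$ therefore bounds $\|\partial_t^k\Phi_t\|_{C^{8,\alpha}}$, and hence $M$, in terms of the stated quantities. \qed

\subsection{Proof of Remark~\ref{rem:grid}}\label{app:grid}
Let $d=1$. Choose a smooth positive density $\mu_0$ that is not real analytic and satisfies $(\log\mu_0)''>-2$. The map $x+\frac12(\log\mu_0)'(x)$ is a diffeomorphism of the circle. It pushes $\mu_0$ to a smooth positive density $\mu_1$, and it is optimal by (T1). Let $\rho_t^\mu=(1-\chi(t))\mu_0+\chi(t)\mu_1$, where $\chi\colon[0,1]\to[0,1]$ is smooth, $\chi(0)=0$, and $\chi=1$ on $[\frac12,1]$. Solving the continuity equation for $\Phi^\mu$ shows that Assumption~\ref{ass} holds. Let every $\rho_t^\nu$ be the uniform density $\lambda$, so that $\mathcal E=0$. For $m\ge2$ take any grid with $t_1=1-1/m$. Then
\[
\sum_{j=1}^m\D_j=\frac{t_1}8\Big(\frac1{t_1}-1\Big)^2\int|(\log\mu_0)'|^2\,\dd\lambda+\frac1{8m}\int|(\log\mu_1)'|^2\,\dd\lambda\longrightarrow0 .
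\]
On the other hand, each bracket in \eqref{eq:chain} is a conditional KL divergence and so is nonnegative. With $c=\min(\lambda/\mu_1)>0$, joint convexity of KL bounds the first bracket from below:
\[
\int\KL\Big(\K_{t_1}(\cdot-y)\,\Big\|\,\frac{\pi_1^\mu(\cdot,y)}{\mu_1(y)}\Big)\,\dd\lambda(y)\ge c\,\KL(P_{t_1}\mu_1\,\|\,\mu_0)\longrightarrow c\,\KL(P_1\mu_1\,\|\,\mu_0).
\]
The limit is positive, because $P_1\mu_1$ is real analytic and $\mu_0$ is not. Along these grids, the last term of \eqref{eq:main} therefore cannot be replaced by any quantity that tends to zero. \qed

\end{document}
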